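\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tens}{\otimes}
\newcommand{\tc}{\otimes_{\mathbb{C}}}
\newcommand{\la}{\triangleright}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\newcommand{\epf}{\quad$\square$\medskip}

\title{Noncommutative differential operators and the whole centre of the category of bimodule connections}
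\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Beggs and Brzezi\'nski showed that the differential operators generated by the vector fields of a noncommutative algebra $A$ give an object in the lax centre of the category of bimodule connections. We compute all of this centre, assuming only that the 1-forms are finitely generated projective as a right module. It is a category of semi-simplicial vector spaces with two extra operators, and it depends on $A$ and its calculus only through the least $N\le\infty$ for which the $N$th tensor power of the 1-forms vanishes. We list the simple objects, and show that the differential operators form the only one, apart from the unit, with a nonzero product. If the generalised braidings of the connections are required to be invertible, and the calculus has rank at least two, the centre reduces to the category of vector spaces.
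\end{abstract}

\section{Introduction}
On a manifold, a differential operator acts on a tensor product of two bundles with connection by the Leibniz rule. Part of it is spent on the first factor, and the remainder is carried past that factor to act on the second. Beggs and Brzezi\'nski \cite{BB} showed that this carrying past makes sense over a noncommutative algebra $A$. From the vector fields they built an algebra $\T$ of differential operators, with a crossing map $\vartheta_E:\T\tens_A E\to E\tens_A\T$ for each bimodule connection $E$. Their main result \cite[Theorem 8.2]{BB} places $(\T,\vartheta)$ and its product in the centre of the monoidal category $\E$ of bimodule connections. Here, as there, `centre' means the lax centre, in which crossings need not be invertible.

Beggs and Majid \cite[Chapter 6]{BM} showed that $\T$ is braided commutative, and that its modules are the left connections. Ghobadi \cite{Gh} showed that $\E$ is the module category of a bialgebroid containing $\T$, and recovered $\vartheta$ from its coproduct. By a theorem of Schauenburg \cite{Sch}, the centre $\Z(\E)$ is then the category of Yetter--Drinfeld modules over that bialgebroid. This restates the axioms for a central object, but does not say which objects there are. To our knowledge $\Z(\E)$ has been computed only for the zero calculus, where it is the category of vector spaces \cite{ACM}.

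We compute $\Z(\E)$ for every algebra and every calculus whose 1-forms $\Omega$ are finitely generated projective as a right module. Let $\X$ be the vector fields, and let $N$ be the least $n$ with $\Omega^{\tens_A n}=0$, or $\infty$ if there is none (the usual case). Our main result, Theorem~\ref{main}, says that the central objects are exactly the left modules
\[
\bigoplus_{0\le n<N}\X^{\tens_A n}\tc V_n\ ,
\]
with an explicit right action, connection and crossing. Here $V$ is a semi-simplicial vector space, with faces $\partial_1,\dots,\partial_n:V_n\to V_{n-1}$, carrying operators $s:V_n\to V_{n+1}$ and $t:V_n\to V_n$ such that
\[
\partial_i\,t=t\,\partial_{i-1}\ ,\qquad \partial_i\,s-s\,\partial_{i-1}=\delta_{i,1}\,\id-\delta_{i,n+1}\,t\ .
\]
The morphisms, tensor product and lax braiding are also given in terms of $V$. Thus the centre depends on nothing but $N$. It is the same for a circle, a matrix algebra and a quantum group, provided, say, that the 1-forms form a nonzero free right module. The object of \cite{BB} is the case $V_n=\C$, $\partial_i=s=\id$, $t=0$.

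In Section~\ref{secsimple} we find all the simple central objects. For $N=\infty$ they are $A$ and the $\T\tens_A\X^{\tens_A n}$ for $n\ge0$. This gives a converse to the theorem of \cite{BB}: the only simple central object other than $A$ with a nonzero product is $\T$, and the product is unique up to scale (Theorem~\ref{recognise}).

Two points in the statement of \cite[Theorem 8.2]{BB} need care. First, the unit $A\to\T$ does not preserve connections, and we shall see that $\T$ has no unit as an algebra in the centre. Secondly, \cite{BB} defines its category to be the subcategory $\E^\times\subset\E$ in which the generalised braiding $\sigma$ is invertible, but gives $\T$ the braiding $\sigma=0$. The theorem must therefore be read in $\E$, as it is in \cite{Gh}. Our other main result, Theorem~\ref{invertible}, shows that this cannot be avoided: for a calculus of rank at least two, every object of $\Z(\E^\times)$ is a direct sum of copies of $A$. This fails in rank one, where we do not classify $\Z(\E^\times)$.

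The proof of Theorem~\ref{main} is by descent. Writing a bialgebroid as a coend is a standard Tannakian device \cite{Sz}, and the descent step is an instance of the theory of infinite comatrix corings of El Kaoutit and G\'omez-Torrecillas \cite{EG}. That a centre can be independent of the way in which its generators are realised is familiar from Hopf--Galois theory \cite{Bi}. We give direct arguments, quoting only Beck's theorem.

Throughout, $A$ is a nonzero unital algebra over $\C$, and scalars act centrally on bimodules. From now on an unadorned $\tens$ is taken over $A$, and $M^{n}$ is the $n$th tensor power of a bimodule $M$ over $A$. Numbered references to \cite{BB} are to the arXiv version.

\section{Preliminaries}

\subsection{Bimodule connections and the centre}
A calculus on $A$ is a bimodule $\Omega$ with a derivation $\extd:A\to\Omega$. We always assume that $\Omega$ is finitely generated projective as a right module. We do not need higher forms, a connection on $\Omega$, or the condition $\Omega=A.\extd A$. The vector fields $\X=\Hom_A(\Omega,A)$ form a bimodule by $(avb)(\omega)=a\,v(b\omega)$, and are finitely generated projective as a left module. Set
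\[
N=\inf\{n:\Omega^{n}=0\}\in\{1,2,\dots,\infty\}\ .
\]
As $\X^n$ is dual to $\Omega^n$, it is nonzero exactly when $n<N$. If $\Omega$ is a generator as a right module then $N=\infty$. Finite values arise from finite directed graphs without cycles.

A \emph{bimodule connection} is a bimodule $E$ with a linear map $\nabla:E\to\Omega\tens E$ and a bimodule map $\sigma:E\tens\Omega\to\Omega\tens E$ such that
\[
\nabla(ae)=\extd a\tens e+a\nabla e\ ,\qquad \nabla(ea)=(\nabla e)a+\sigma(e\tens\extd a)\ .
\]
These form a category $\E$, whose morphisms are the bimodule maps commuting with $\nabla$ and $\sigma$. It is monoidal \cite{BMDS}, with unit $(A,\extd,\id)$ and
\[
\nabla_{E\tens F}=\nabla_E\tens\id+(\sigma_E\tens\id)(\id\tens\nabla_F)\ ,\qquad
\sigma_{E\tens F}=(\sigma_E\tens\id)(\id\tens\sigma_F)\ .
\]
The objects with $\sigma$ invertible form a full monoidal subcategory $\E^\times$.

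An object of the \emph{centre} $\Z(\E)$ is an object $X$ of $\E$ with morphisms $\varphi_E:X\tens E\to E\tens X$, natural in $E\in\E$, such that
\begin{equation}\label{hex}
\varphi_{E\tens F}=(\id\tens\varphi_F)(\varphi_E\tens\id)\ ,\qquad\varphi_A=\id\ .
\end{equation}
Morphisms in $\Z(\E)$ must commute with the crossings. The crossing of $X\tens Y$ is $(\varphi^X_E\tens\id)(\id\tens\varphi^Y_E)$, and the lax braiding is $\varphi^X_Y$. The centre $\Z(\E^\times)$ is defined in the same way. We call a central object \emph{trivial} if it is isomorphic to a direct sum of copies of $A$.

\subsection{First order operators}
Let $W=A\oplus\X$, with the obvious left action and the right action extending that on $A$ by $v\bullet a=va+v(\extd a)$. This bimodule of first order operators appears in \cite[Section 6]{BB}. There is an exact sequence of bimodules
\[
0\to A\to W\to\X\to0\ ,
\]
and we write the second map as $w\mapsto\bar w$. The projection $\pi:W\to A$ is left linear. Call a bimodule map $\theta:W\tens E\to E\tens W$ \emph{pointed} if $\theta(1\tens e)=e\tens1$ for all $e\in E$.

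\begin{propos}\label{pointed}
Bimodule connections on $E$ correspond bijectively to pointed maps $\theta_E$. Morphisms in $\E$ are the bimodule maps commuting with $\theta$, and we have $\theta_A=\id$ and $\theta_{E\tens F}=(\id\tens\theta_F)(\theta_E\tens\id)$.
\end{propos}
\pf We have $\Omega\tens E\cong{}_A\Hom(\X,E)$ and $E\tens\X\cong\Hom_A(\Omega,E)$. So the formulae
\[
v\la e=(v\tens\id)\nabla e\ ,\qquad \chi_E(v\tens e)(\omega)=(v\tens\id)\,\sigma(e\tens\omega)
\]
identify linear maps $\nabla$ with operations $\la$ which are left linear in $v$, and bimodule maps $\sigma$ with bimodule maps $\chi_E:\X\tens E\to E\tens\X$. A pointed map induces such a $\chi_E$ on the quotients, so it has the form
\begin{equation}\label{theta}
\theta_E(v\tens e)=(v\la e)\tens1+\chi_E(v\tens e)\ .
\end{equation}
The conditions for (\ref{theta}) to be balanced over $A$ and right linear are
\[
v\la(ae)=(va)\la e+v(\extd a)e\ ,\qquad v\la(ea)=(v\la e)a+\chi_E(v\tens e)(\extd a)\ ,
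\]
which are the two Leibniz rules. The statements about morphisms and $\theta_A$ follow from (\ref{theta}). Finally, the two components of $(\id\tens\theta_F)(\theta_E\tens\id)$ on $v\tens e\tens f$ are
\[
(v\la e)\tens f+(\id\tens\la)(\chi_E(v\tens e)\tens f)\ ,\qquad(\id\tens\chi_F)(\chi_E(v\tens e)\tens f)\ ,
\]
and these correspond to $\nabla_{E\tens F}$ and $\sigma_{E\tens F}$.\epf

We extend $\la$ to $W$ by $w\la e=(\id\tens\pi)\theta_E(w\tens e)$. The $n$-fold iterates of $\theta_E$ and $\chi_E$ are written $\theta^n_E:W^n\tens E\to E\tens W^n$ and $\chi^n_E:\X^n\tens E\to E\tens\X^n$.

\subsection{Semi-simplicial vector spaces}
Put $[n]=\{1,\dots,n\}$ for $n\ge0$. A \emph{semi-simplicial space} $V$ is a contravariant functor from the sets $[n]$ and the strictly increasing maps $g:[m]\to[n]$ to vector spaces. We write $V_g:V_n\to V_m$. Equivalently, it is a graded space with faces $\partial_i:V_n\to V_{n-1}$ for $1\le i\le n$, satisfying $\partial_i\partial_j=\partial_{j-1}\partial_i$ for $i<j$. (In the usual terminology $V$ is augmented, and the degrees are one lower.)

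The \emph{join} $V\star V'$ is the graded tensor product over $\C$. On $V_p\tc V'_q$ its face $\partial_i$ is $\partial_i\tens\id$ for $i\le p$, and $\id\tens\partial_{i-p}$ for $i>p$. Let $\sW$ be the space with basis $\sw$ in degree $1$ and $\partial_1\sw$ in degree $0$.

Let $V^{<N}\subset V$ be the part in degrees less than $N$, and let $\cS_N$ be the category of those $V$ with $V=V^{<N}$. It is abelian, and it is monoidal under $(V\star V')^{<N}$, with unit $\C$ in degree $0$. When working in $\cS_N$ we leave the truncation understood.

\section{Bimodules which cross every connection}
It helps to separate the crossing of a central object from its connection. Let $\cC$ be the category of pairs $(X,\varphi)$, where $X$ is just a bimodule and the $\varphi_E$ are just bimodule maps, natural in $E\in\E$ and satisfying (\ref{hex}). Morphisms are bimodule maps commuting with the crossings, and the tensor product is given by the same formula as in $\Z(\E)$. By Proposition~\ref{pointed}, $(W,\theta)$ is an object of $\cC$, and $A\to W$ is a morphism in $\cC$.

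\begin{lemma}\label{separate}
An object of $\Z(\E)$ is the same as an object $X$ of $\cC$ together with a pointed map $\theta_X:W\tens X\to X\tens W$ which is a morphism in $\cC$. Morphisms in $\Z(\E)$ are the morphisms in $\cC$ commuting with these maps.
\end{lemma}
\pf By Proposition~\ref{pointed}, $\varphi_E$ is a morphism in $\E$ if and only if
\[
(\varphi_E\tens\id)(\id\tens\theta_E)(\theta_X\tens\id)=(\id\tens\theta_X)(\theta_E\tens\id)(\id\tens\varphi_E)
\]
on $W\tens X\tens E$. This also says that $\theta_X$ intertwines the crossings of $W\tens X$ and $X\tens W$ with $E$.\epf

For a strictly increasing map $g:[m]\to[n]$, let $W_g:W^m\to W^n$ insert $1$ in every position outside the image of $g$. This is a morphism in $\cC$. Define the \emph{realisation} of a semi-simplicial space $V$ by
\[
|V|=\Big(\bigoplus_{n\ge0}W^n\tc V_n\Big)\Big/\big(W_g(w)\tens y-w\tens V_g(y)\big)\ ,
\]
and write $[w,y]$ for the class of $w\tens y$. It is an object of $\cC$, with the bimodule structure coming from the $W^n$ and with
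\begin{equation}\label{crossing}
\varphi_E([w,y]\tens e)=\sum e'\tens[w',y]\ ,\qquad\mbox{where}\quad\theta^n_E(w\tens e)=\sum e'\tens w'\ .
\end{equation}

\begin{lemma}\label{free}
There is a natural isomorphism of left modules $|V|\cong\bigoplus_{m}\X^m\tc V_m$. In particular $|V^{<N}|=|V|$, and realisation is exact and faithful on $\cS_N$.
\end{lemma}
\pf We construct left direct summands $R_m\subset W^m$ which project isomorphically onto $\X^m$. Put $R_0=A$. As $R_m$ is projective, there is an exact sequence of left modules
\[
0\to R_m\to W\tens R_m\to\X\tens R_m\to0\ .
\]
Its last term is projective, so we can choose $R_{m+1}$ with $W\tens R_m=(1\tens R_m)\oplus R_{m+1}$.

We claim that the maps $W_g$ give an isomorphism
\begin{equation}\label{cells}
\bigoplus_{m}\ \bigoplus_{g:[m]\to[n]}R_m\ \longrightarrow\ W^n\ .
\end{equation}
This is clear for $n=0$. Given it for $n$, apply $W\tens-$. The summand indexed by $g$ becomes $(1\tens R_m)\oplus R_{m+1}$. These two pieces correspond to the two ways of extending $g$ to a map into $[n+1]$, according as the new first position is missed or hit. This proves the claim.

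Now $r\tens y\mapsto[r,y]$ maps $\bigoplus_m R_m\tc V_m$ to $|V|$. By (\ref{cells}), the formula $[W_g(r),y]\mapsto r\tens V_g(y)$ defines its inverse. The remaining statements follow because $\X^m\ne0$ exactly for $m<N$.\epf

\begin{lemma}\label{monoidal}
Realisation is a strong monoidal functor $\cS_N\to\cC$, and $|\sW|=W$.
\end{lemma}
\pf Use $[w,y]\tens[w',y']\mapsto[w\tens w',y\tens y']$ from $|V|\tens|V'|$ to $|V\star V'|$. Both sides are quotients of $\bigoplus_{p,q}W^{p+q}\tc V_p\tc V'_q$. The relations coming from the faces $\partial_i$ with $i\le p$ are those of $|V|$, and the relations from $i>p$ are those of $|V'|$. So the map is an isomorphism. It is associative and unital, and it respects (\ref{crossing}). Truncation has no effect, by Lemma~\ref{free}. The isomorphism $W\to|\sW|$ is $w\mapsto[w,\sw]$.\epf

\begin{example}\label{exT}\rm
Take $\mathsf{T}_n=\C$ for all $n$, with every face the identity. Then $\T=|\mathsf T|$ is the tensor algebra of $W$ over $A$, with $1\in W$ identified with the unit. We write $\bullet$ for its product and $\vartheta$ for its crossing. The images $\T_{\le m}$ of the $W^m$ filter $\T$, and Lemma~\ref{free} gives $\T_{\le m}/\T_{\le m-1}\cong\X^m$. On this quotient $\vartheta_E$ induces $\chi_E^m$. The action $\la$ of $W$ on any $E\in\E$ extends to $\T$, and iterating Proposition~\ref{pointed} gives
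\begin{equation}\label{leibniz}
h\la(e\tens f)=(\id\tens\la)(\vartheta_E(h\tens e)\tens f)\ ,\qquad h\in\T\ .
\end{equation}
When $\Omega$ has the auxiliary connection assumed in \cite{BB}, the inclusion of $W$ in the algebra $\T\,\mathrm{Vec}A_\bullet$ of that paper extends to an algebra map from $\T$. It is the identity on each graded piece $\X^m$, so it is an isomorphism. The two crossings agree, since they agree on $W$ and both are multiplicative \cite[Proposition 6.3]{BB}.
\end{example}

\section{A free bimodule connection}
We now show that every object of $\cC$ is a realisation. The method is to evaluate the crossing on the free object of $\E$ on one generator. That object is the bialgebroid of \cite{Gh}, but we need a different presentation of it.

Let $J_n={}_A\Hom(W^n,A)$, with pairing $\langle w,j\rangle$ and actions $\langle w,ajb\rangle=\langle w\bullet a,j\rangle\,b$. The transposes of the $W_g$ make $J$ a semi-simplicial space. As $W^n$ is finitely generated projective on the left, it has a dual basis $(j_k,w^k)$, with $w=\sum_k\langle w,j_k\rangle w^k$.

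Let $B=|J|$, but with the bimodule structure $a[w,j]b=[aw,jb]$, and put $\mathbf1=[1,1]\in B$, from the term $n=0$. Each element of $B$ acts on each $E\in\E$ by
\[
[w,j]\cdot e=(\id\tens\langle-,j\rangle)\,\theta^n_E(w\tens e)\ .
\]
This is well defined because the $W_g$ are morphisms in $\cC$, and it commutes with all morphisms in $\E$. From the definition and Proposition~\ref{pointed},
\begin{equation}\label{coeff}
\theta^n_E(w\tens e)=\sum_k[w,j_k]\cdot e\tens w^k\ ,\qquad
[w,j]\cdot(e\tens f)=\sum_k[w,j_k]\cdot e\tens[w^k,j]\cdot f\ ,
\end{equation}
and $[w,j]\cdot1=\langle w,j\rangle$ in $E=A$.

\begin{lemma}\label{freeobj}
There is a bimodule connection on $B$ such that $b\cdot\mathbf1=b$ for all $b\in B$, and such that $b\mapsto b\cdot e$ is a morphism $B\to E$ for all $E\in\E$ and $e\in E$.
\end{lemma}
\pf For $j\in J_n$ and $j'\in J_1$, define $j*j'\in J_{n+1}$ by $\langle u\tens w,j*j'\rangle=\langle u\bullet\langle w,j\rangle,j'\rangle$, where $u\in W$ and $w\in W^n$. This gives an isomorphism $J_n\tens J_1\cong J_{n+1}$. Since $\theta_E$ is right linear,
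\begin{equation}\label{compose}
[u\tens w,j*j']\cdot e=[u,j']\cdot([w,j]\cdot e)\ .
\end{equation}
Let $(j_k,u^k)$ be a dual basis of $W$, and set
\[
\theta_B(u\tens[w,j])=\sum_k[u\tens w,j*j_k]\tens u^k\ .
\]
This respects the relations of $B$, is balanced over $A$, and is left linear. It is right linear because $\sum aj_k\tens u^k=\sum j_k\tens u^k\bullet a$. It is pointed because $[1\tens w,j*j_k]=[w,j]\langle1,j_k\rangle$. So $B$ is an object of $\E$.

In $B$ we have $[u,j']\cdot[w,j]=[u\tens w,j*j']$, so (\ref{compose}) and induction on $n$ give $b\cdot\mathbf1=b$. The map $b\mapsto b\cdot e$ is a bimodule map, and it intertwines $\theta_B$ with $\theta_E$ by (\ref{compose}) and (\ref{coeff}).\epf

We use Beck's theorem \cite[VI.7]{Mac} in the following form. If a functor $R$ between abelian categories is exact and faithful, and has a right adjoint $G$ with unit $\eta$, then $V\mapsto(RV,R\eta_V)$ is an equivalence onto the category of coalgebras for the comonad $RG$.

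\begin{theorem}\label{descent}
Realisation is a monoidal equivalence $\cS_N\to\cC$.
\end{theorem}
\pf First regard realisation as a functor from $\cS_N$ to left $A$-modules. Its right adjoint sends $M$ to the truncation of the semi-simplicial space ${}_A\Hom(W^n,M)=J_n\tens M$. By Lemma~\ref{free} the resulting comonad is $B\tens-$. Its comultiplication and counit are given by
\[
\Delta[w,j]=\sum_k[w,j_k]\tens[w^k,j]\ ,\qquad\varepsilon[w,j]=\langle w,j\rangle\ .
\]
So its coalgebras are the left comodules over the coring $B$. By Lemma~\ref{free} and Beck's theorem, $\cS_N$ is equivalent to the category of these comodules. The coaction on $|V|$ is
\begin{equation}\label{coaction}
[w,y]\mapsto\sum_k[w,j_k]\tens[w^k,y]\ .
\end{equation}

Next, for $(X,\varphi)\in\cC$ define the left linear map $\rho:X\to B\tens X$ by
\[
\rho(x)=\varphi_B(x\tens\mathbf1)=x_{(-1)}\tens x_{(0)}\ .
\]
By Lemma~\ref{freeobj} and naturality,
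\begin{equation}\label{yoneda}
\varphi_E(x\tens e)=x_{(-1)}\cdot e\tens x_{(0)}
\end{equation}
for all $E$ and $e$. Taking $E=A$ and $e=1$ shows that $\rho$ is counital. Taking $E=B\tens B$ and $e=\mathbf1\tens\mathbf1$, and using (\ref{hex}) and (\ref{coeff}), shows that $\rho$ is coassociative. So we have a faithful functor from $\cC$ to $B$-comodules.

This functor is also full. A comodule map commutes with the maps (\ref{yoneda}), and it is right linear because $xa=\varphi_A(x\tens a)$. For $X=|V|$, equations (\ref{crossing}) and (\ref{coeff}) show that $\rho$ is (\ref{coaction}). Thus in
\[
\cS_N\longrightarrow\cC\longrightarrow\{B\mbox{-comodules}\}
\]
the composite is an equivalence and the second functor is fully faithful. Hence both functors are equivalences. The first is monoidal by Lemma~\ref{monoidal}.\epf

\section{The centre of the category}
It remains to put back the connection, and this can now be done in $\cS_N$.

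\begin{defin}\label{defZ}
An object of $\Z_N$ is an object $V$ of $\cS_N$ with linear maps $s:V_n\to V_{n+1}$ and $t:V_n\to V_n$, given whenever $n+1<N$, such that on each such $V_n$
\begin{align}
\partial_i\,t&=t\,\partial_{i-1}\ ,\label{relt}\\
\partial_i\,s-s\,\partial_{i-1}&=\delta_{i,1}\,\id-\delta_{i,n+1}\,t\ ,\label{rels}
\end{align}
for $1\le i\le n+1$. Here $\partial_0$ and $\partial_{n+1}$ are read as zero on $V_n$. Morphisms are graded linear maps commuting with the $\partial_i$, $s$ and $t$.
\end{defin}

For $y\in V_p$ and $I\subset[p]$, let $y|_I$ be $V_g(y)$, where $g$ is the increasing map with image $I$. Let $o_I$ be the composite $o_1o_2\cdots o_p$, where $o_i=t$ for $i\in I$ and $o_i=s$ otherwise.

\begin{theorem}\label{main}
Let $A$ be an algebra with a calculus $\Omega$ which is finitely generated projective as a right module, and let $N=\inf\{n:\Omega^n=0\}$. Then realisation is an equivalence
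\[
\Z_N\ \simeq\ \Z(\E)\ .
\]
The central object attached to $V$ is $|V|\cong\bigoplus_{n<N}\X^n\tc V_n$, with the crossing (\ref{crossing}) and the connection determined by
\begin{equation}\label{connection}
\theta(u_0\tens[u_1\tens\cdots\tens u_n,y])=[u_0\tens\cdots\tens u_{n-1},ty]\tens u_n+[u_0\tens\cdots\tens u_n,sy]\tens1
\end{equation}
for $u_i\in W$, $y\in V_n$ and $n+1<N$. The unit corresponds to $\C$ in degree $0$, with $t=\id$ and $s=0$. The tensor product corresponds to the join, with
\begin{equation}\label{product}
t(y\tens y')=ty\tens ty'\ ,\qquad s(y\tens y')=sy\tens y'+ty\tens sy'\ ,
\end{equation}
and the lax braiding corresponds to
\begin{equation}\label{braiding}
y\tens y'\ \longmapsto\ \sum_{I\subset[p]}o_I(y')\tens y|_I\ ,\qquad y\in V_p\ .
\end{equation}
In particular, as a lax braided monoidal category, $\Z(\E)$ depends only on $N$.
\end{theorem}
\pf By Lemma~\ref{separate} and Theorem~\ref{descent}, $\Z(\E)$ is equivalent to the category of objects $V\in\cS_N$ with a morphism $\theta:\sW\star V\to V\star\sW$ sending $\partial_1\sw\tens y$ to $y\tens\partial_1\sw$. Abbreviate both of these elements to $y$. For $n+1<N$ we then have
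\[
(\sW\star V)_{n+1}=(\sw\tens V_n)\oplus V_{n+1}\ ,\qquad(V\star\sW)_{n+1}=(V_n\tens\sw)\oplus V_{n+1}\ .
\]
So a graded linear map $\theta$ which is the identity on $V$ is the same as a pair $(s,t)$, by
\begin{equation}\label{st}
\theta(\sw\tens y)=ty\tens\sw+sy\ .
\end{equation}
For $y\in V_n$ and $1\le i\le n+1$, with the conventions of Definition~\ref{defZ},
\begin{align*}
\theta\,\partial_i(\sw\tens y)&=\delta_{i,1}\,y+t\partial_{i-1}y\tens\sw+s\partial_{i-1}y\ ,\\
\partial_i\,\theta(\sw\tens y)&=\partial_ity\tens\sw+\delta_{i,n+1}\,ty+\partial_isy\ .
\end{align*}
Hence $\theta$ commutes with the faces if and only if (\ref{relt}) and (\ref{rels}) hold. A morphism in $\cS_N$ commutes with $\theta$ if and only if it commutes with $s$ and $t$. This proves the equivalence.

Formula (\ref{connection}) is the realisation of (\ref{st}), by Lemma~\ref{monoidal}. The pointed map of a tensor product is $(\id\tens\theta)(\theta\tens\id)$, and applying this to $\sw\tens y\tens y'$ gives (\ref{product}).

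Finally, $y\in V_p$ determines a morphism $\hat y:\sW^{\star p}\to V$ sending $\sw\tens\cdots\tens\sw$ to $y$. Its realisation is $w\mapsto[w,y]$. By (\ref{crossing}), the braiding of $y$ past $y'\in V'$ is found by applying the $p$-fold iterate of (\ref{st}) to $\sw\tens\cdots\tens\sw\tens y'$, and then applying $\id\tens\hat y$. In this iterate each copy of $\sw$ either survives and contributes $t$, or is replaced by $\partial_1\sw$ and contributes $s$. Summing over the set $I$ of survivors gives (\ref{braiding}).\epf

For $N=1$ this is the result of \cite{ACM} over $\C$. For the space $\mathsf T$ of Example~\ref{exT}, the operators $s=\id$ and $t=0$ satisfy the relations. Then (\ref{connection}) reads $\theta(u\tens h)=(u\bullet h)\tens1$, which is the connection with $\sigma=0$ of \cite[Proposition 7.1]{BB}. The map $\mathsf T\star\mathsf T\to\mathsf T$ given by multiplication of scalars commutes with the faces, and with $s$ and $t$ by (\ref{product}). Its realisation is $\bullet$. So we recover the fact that $\T$ and its product lie in the centre.

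\section{Recognising the differential operators}\label{secsimple}
In this section $\Omega\neq0$, so $N\ge2$. For $0\le n<N$, let $L_n\in\Z_N$ have a basis element $\ell_j$ in each degree $n+j<N$, where $j\ge0$, with
\[
s\ell_j=\ell_{j+1}\ ,\qquad t=0\ ,\qquad\partial_i\ell_j=\begin{cases}\ell_{j-1}&i\le j\ ,\\0&i>j\ .\end{cases}
\]
As a semi-simplicial space, $L_n$ is the join of $\mathsf T$ with $\C$ placed in degree $n$. So $|L_n|=\T\tens\X^n$, with $\sigma=0$ and with vector fields acting by left multiplication in $\T$.

If $N$ is finite and $\lambda\in\C$, let $L(\lambda)$ have basis $y,sy$ in degrees $N-2$ and $N-1$, with $ty=\lambda y$ and with the faces of $sy$ prescribed by (\ref{rels}). This is an object of $\Z_N$, and $L(0)=L_{N-2}$.

\begin{propos}\label{simples}
If $N=\infty$, the simple objects of $\Z(\E)$ are $A$ and $\T\tens\X^n$ for $n\ge0$. If $N$ is finite, they are $A$, the $\T\tens\X^n$ for $0\le n<N$, and the $|L(\lambda)|$ for $\lambda\neq0$, omitting $\lambda=1$ when $N=2$.
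\end{propos}
\pf In each listed object of $\Z_N$ the nonzero degrees are one dimensional, and consecutive ones are joined by nonzero maps $s$ and $\partial_1$. So these objects are simple.

Conversely, let $V$ be simple, and let $n$ be its lowest nonzero degree. Call an element a \emph{cycle} if all its faces vanish. The relations allow faces to be moved to the right of $s$ and $t$. So the subobject generated by a cycle is spanned by words in $s$ and $t$ applied to that cycle. It follows that $V$ has no nonzero cycle of degree greater than $n$.

Every element of $V_n$ is a cycle. If $n=N-1$ then $V=L_{N-1}$. Otherwise, a $t$-stable subspace of $V_n$ generates a subobject with exactly that subspace in degree $n$. Thus $V_n$ is a simple $\C[t]$-module, so $V_n=\C y$ with $ty=\lambda y$. By (\ref{rels}),
\[
\partial_{n+1}sy=(\delta_{n,0}-\lambda)\,y\ .
\]
If $n=0$ and $\lambda=1$, then $sy$ is a cycle, so it vanishes and $V$ is the unit. We exclude this case from now on.

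If $n=N-2$, then $V$ is spanned by $y$ and $sy$, and $V=L(\lambda)$. If $n<N-2$, then (\ref{relt}) gives $t\partial_{n+1}=0$ on $V_{n+1}$. Hence $\lambda(\delta_{n,0}-\lambda)=0$, and so $\lambda=0$. We show by induction that $ts^jy=0$ whenever it is defined. Suppose that $j\ge1$ and that this holds for smaller exponents. Then (\ref{rels}) shows that the faces of $s^jy$ are given by the same formula as those of $\ell_j$, so they are multiples of $s^{j-1}y$. By (\ref{relt}), $ts^jy$ is a cycle of degree $n+j>n$, and therefore zero. So $V$ is a nonzero quotient of $L_n$, and $V\cong L_n$.\epf

\begin{theorem}\label{recognise}
Suppose that $\Omega\ne0$. Up to isomorphism, $\T$ is the only simple object $X\not\cong A$ of $\Z(\E)$ which has a nonzero morphism $X\tens X\to X$. Every morphism $\T\tens\T\to\T$ is a scalar multiple of $\bullet$. There is no nonzero morphism $A\to\T$, so $\T$ has no unit as an algebra in $\Z(\E)$.
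\end{theorem}
\pf Let $V$ be simple with lowest degree $n$. A nonzero morphism $V\star V\to V$ is onto, and $V\star V$ vanishes below degree $2n$, so $n=0$. On the line $V_0$ we have $t=\lambda$, and (\ref{product}) gives $\lambda^2=\lambda$. By Proposition~\ref{simples}, $V$ is the unit or $L_0$.

A morphism $L_0\star L_0\to L_0$ which vanishes in degree $0$ is not onto, and so is zero. Both sides are one dimensional in degree $0$, which gives the uniqueness. Finally, the unit and $L_0$ are simple and not isomorphic.\epf

The last statement can also be seen for the ordinary unit of $\T$ directly, as $\nabla(1)$ is the coevaluation element of $\Omega\tens\X$, which is not zero. The next result shows that both laxity and infinite rank are essential to the theorem of \cite{BB}.

\begin{propos}
An object of $\Z(\E)$ is trivial if all its crossings are invertible. It is also trivial if $N=\infty$ and it is finitely generated as a left module.
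\end{propos}
\pf If $V=V_0$, then $s=0$ and (\ref{rels}) gives $t=\id$, so $|V|$ is trivial. It is therefore enough to show that $V=V_0$.

Take $E=A\tc A$ with $\nabla=\extd\tens\id$ and $\sigma=0$. Then $\theta_E$ has image $E\tens1$, so $\varphi_E$ has image in $E\tens(A\tc V_0)$. Since $E\tens|V|=A\tc|V|$, surjectivity of $\varphi_E$ forces $V=V_0$.

If $N=\infty$, then $\partial_1s=\id$ on $V_n$ for every $n\ge1$. So if one such $V_n$ is nonzero, all later ones are. By Lemma~\ref{free}, $|V|$ is then not finitely generated.\epf

\section{Invertible generalised braidings}
We turn to $\E^\times$. Its centre cannot be read off from Theorem~\ref{main}, because a crossing now has to be defined on fewer objects.

\begin{defin}\label{rank}
The calculus has \emph{rank at least two} if $\Omega$ is a finitely generated projective generator both as a left and as a right module, the kernel $K$ of $\ev:\X\tens\Omega\to A$ is a generator as a left module, and the kernel of the other evaluation $\Omega\tens{}_A\Hom(\Omega,A)\to A$ is a generator as a right module.
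\end{defin}

This holds for a compact manifold of dimension $n\ge2$, where both kernels are bundles of rank $n^2-1$. It holds if $\Omega$ has a basis $e^1,\dots,e^n$, with $n\ge2$, which is a basis on both sides. Indeed, if $v_1,\dots,v_n$ is the dual basis, then $v_1\tens e^2\in K$ belongs to a left basis of $\X\tens\Omega$, and the other kernel is treated similarly. This includes left covariant calculi of finite dimension at least two on Hopf algebras with bijective antipode. We assume rank at least two until Remark~\ref{rankone}.

\subsection{Some test objects}
Let $P$ be the free bimodule on generators $p_1,p_2,\dots$. If a bimodule $M$ is a finitely generated projective generator on the left, the Eilenberg swindle gives $M^{(\mathbb N)}\cong A^{(\mathbb N)}$ as left modules, and hence $M\tens P\cong P$ as bimodules. The same holds on the right. So $\Omega\tens P$, $P\tens\Omega$ and all the $\X^n\tens P$ are isomorphic to $P$.

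Every bimodule map $\sigma:P\tens\Omega\to\Omega\tens P$ belongs to a bimodule connection, namely
\[
\nabla(ap_ib)=\extd a\tens p_ib+a\,\sigma(p_i\tens\extd b)\ .
\]
Fix an invertible such map $\sigma_P$. Both $\sigma_P$ and $2\sigma_P$ make $P$ into an object of $\E^\times$.

Given $E,E'\in\E^\times$ and a bimodule map $\beta:\X\tens E'\to E$, we can alter the pointed map of $E\oplus E'$ by adding $\beta(\bar w\tens e')\tens1$ to $\theta(w\tens e')$. This does not change $\sigma$, so it gives an object of $\E^\times$ with $E$ as a subobject. We call this \emph{attaching $E'$ to $E$ along $\beta$}.

For example, make each $F_k=\X^k\tens P$ into an object of $\E^\times$. Starting from $F_m$, attach $F_{m-1},\dots,F_0$ in turn along the identity maps $\X\tens F_k\to F_{k+1}$. Call the result $F^{(m)}$. If $h\in\T_{\le m}$ has image $\bar h\in\X^m$, and $p\in F_0$, then
\begin{equation}\label{symbol}
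\mbox{the $F_m$ component of $h\la p$ in $F^{(m)}$ is $\bar h\tens p$.}
\end{equation}

The next object is the one which needs the hypothesis on $K$.

\begin{lemma}\label{Q}
There are an object $Q\in\E^\times$, an element $z=\sum_{i=1}^rw_i\tens q_i\in W\tens Q$ and a bimodule map $\gamma:\X\tens Q\to A\tc A$ such that $\theta_Q(z)=0$ and $\gamma(\bar z)=1\tens1$.
\end{lemma}
\pf Let $Q=\Omega\tens P$, with $\sigma_Q=\id_\Omega\tens\sigma_P$ regarded as a map $Q\tens\Omega\to\Omega\tens Q$. As $Q\cong P$, this belongs to a bimodule connection. We have
\[
\chi_Q(v\tens\omega\tens p)(\omega')=v(\omega)\,\sigma_P(p\tens\omega')\ ,
\]
so $\chi_Q$ vanishes on $K\tens P$.

The map $\ev$ is onto, so $K$ is a left direct summand of $\X\tens\Omega$. Since $K$ is a generator, there are finitely many $\zeta_i\in K$ and left linear maps $\lambda_i:\X\tens\Omega\to A$ with $\sum\lambda_i(\zeta_i)=1$. Put $\bar z=\sum\zeta_i\tens p_i$ and $\gamma(\zeta\tens p_ib)=\lambda_i(\zeta)\tens b$, with $\lambda_i=0$ for the remaining $i$. Then $\gamma(\bar z)=1\tens1$.

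Any lift $z'\in W\tens Q$ of $\bar z$ has $\theta_Q(z')=q\tens1$ for some $q\in Q$, because $\chi_Q(\bar z)=0$. Take $z=z'-1\tens q$.\epf

\subsection{Central objects are trivial}
To keep the notation of the earlier sections, we treat crossings in the opposite direction, and reverse them at the end. So fix $X\in\E^\times$, with morphisms $\psi_E:E\tens X\to X\tens E$ which are natural in $E\in\E^\times$ and satisfy
\begin{equation}\label{ophex}
\psi_{E\tens F}=(\psi_E\tens\id)(\id\tens\psi_F)\ ,\qquad\psi_A=\id\ .
\end{equation}
For $e\in E$ define $\hat e:\T\tc A\to E$ by $\hat e(h\tens a)=h\la(ea)$. On $A\tc A$ this is the bimodule map $a\tens b\mapsto aeb$.

\begin{lemma}\label{kappa}
For each $x\in X$ there is $\kappa\in X\tens\T\tc A$ such that $\psi_E(e\tens x)=(\id\tens\hat e)(\kappa)$ for all $E\in\E^\times$ and $e\in E$.
\end{lemma}
\pf An object $E$ of $\E^\times$ carries the linear operators
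\[
e\mapsto aeb\ ,\qquad e\mapsto v\la e\ ,\qquad e\mapsto(v\tens\id)\sigma(e\tens\omega)\ ,\qquad e\mapsto(\id\tens\eta)\sigma^{-1}(\omega\tens e)\ ,
\]
for $a,b\in A$, $v\in\X$, $\omega\in\Omega$ and $\eta\in{}_A\Hom(\Omega,A)$. Using dual bases on the two sides of $\Omega$, these operators determine $\nabla$ and $\sigma^{\pm1}$, and the axioms become polynomial identities between them. So $\E^\times$ is the module category of an algebra $B^\times$ generated by symbols for these operators (compare \cite{Gh}). Write $\psi_{B^\times}(1\tens x)=\sum_jx_j\tens b_j$. By naturality,
\begin{equation}\label{bounded}
\psi_F(f\tens x)=\sum_jx_j\tens b_jf
\end{equation}
for all $F\in\E^\times$ and $f\in F$. Choose $n$ so large that each $b_j$ is a sum of products of generators, each with fewer than $n$ factors of the form $v\la{-}$.

Now take $E$ and $e$, and mark the element $e$. Repeat the following step $n$ times: for each marked element $f$, attach a new copy of $Q$ along $\hat f\gamma$, and then move the marks to the elements $q_1,\dots,q_r$ of the new copies. The result is an object
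\[
\tilde E=E\oplus C\ ,\qquad C=C_1\oplus\dots\oplus C_n\ ,
\]
where $C_k$ is the sum of the copies attached at step $k$. The quotient object $C=\tilde E/E$ does not depend on $E$ or $e$.

In the copy attached to $f$ we have $\theta(z)=f\tens1$ by Lemma~\ref{Q}. So $f\tens x=\sum_iw_i\la(q_i\tens x)$ in $\tilde E\tens X$, by (\ref{leibniz}). Iterating gives
\[
e\tens x=\sum_lh_l\la(c_l\tens x)\ ,
\]
with $h_l\in\T$ and $c_l\in C_n$ independent of $E$ and $e$. As $\psi_{\tilde E}$ is a morphism, it commutes with the action of $\T$. By (\ref{bounded}),
\begin{equation}\label{far}
\psi_E(e\tens x)=\sum_{l,j}h_l\la(x_j\tens b_jc_l)\quad\mbox{in }X\tens\tilde E\ .
\end{equation}

For $k\ge2$ the operators $v\la{-}$ map $C_k$ into $C_k\oplus C_{k-1}$, and the other generators of $B^\times$ preserve every $C_k$. By the choice of $n$, each $b_jc_l$ therefore lies in $C$ and is independent of $E$ and $e$. By (\ref{leibniz}), the right side of (\ref{far}) is then a sum of terms $x'\tens h\la c$, with $x'\in X$, $h\in\T$ and $c\in C$ all independent of $E$ and $e$.

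For $w\in W$ and $c\in C$, the $E$ component of $w\la c$ is $\hat e\gamma(\bar w\tens c')$, where $c'$ is the $C_1$ component of $c$. Since $\hat e$ is $\T$-linear, induction on the length of $h$ shows that the $E$ component of $h\la c$ is $\hat e$ applied to an element of $\T\tc A$ which is independent of $E$ and $e$. Taking the $X\tens E$ component of (\ref{far}) gives the result.\epf

\begin{lemma}\label{flip}
Let $X_0$ be the space of $y\in X$ such that $\psi_E(e\tens y)=y\tens e$ for all $E$ and $e$. Then multiplication gives a bimodule isomorphism $X_0\tc A\to X$.
\end{lemma}
\pf We shall use the fact that for any right module $M$, the map $M\tc A\to M\tens P$ sending $y\tens a$ to $y\tens p_1a$ is injective.

Define the \emph{order} of $x\in X$ to be the least $m\ge0$ for which $\kappa=\sum x_i\tens h_i\tens a_i$ in Lemma~\ref{kappa} can be chosen with all $h_i\in\T_{\le m}$. Let
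\[
\bar\kappa=\sum x_i\tens\bar h_i\tens a_i\in X\tens\X^m\tc A\ .
\]
If $m\ge1$ then $\bar\kappa\ne0$. Take $F=F^{(m)}$. By (\ref{symbol}),
\begin{equation}\label{detect}
\mbox{the $X\tens F_m$ component of $\psi_F(p_1\tens x)$ is $\sum x_i\tens\bar h_i\tens p_1a_i$.}
\end{equation}
Evaluate (\ref{ophex}) on $e\tens p_1\tens x$ and take the $X\tens E\tens F_m$ component. Using (\ref{leibniz}) and (\ref{symbol}) on the left, and (\ref{detect}) on the right, we get
\[
\sum x_i\tens\chi^m_E(\bar h_i\tens e)\tens p_1a_i=\sum\psi_E(e\tens x_i)\tens\bar h_i\tens p_1a_i\ .
\]
Hence, for every linear functional $\ell:A\to\C$, the element $y=(\id\tens\ell)\bar\kappa\in X\tens\X^m$ satisfies
\begin{equation}\label{top}
(\id\tens\chi^m_E)(y\tens e)=(\psi_E\tens\id)(e\tens y)\ .
\end{equation}

Suppose that $m\ge1$. Choose $\ell$ with $y\neq0$. As $\X^m$ is projective, we can also choose a left linear map $\omega:\X^m\to A$ with $x'=(\id\tens\omega)y\ne0$. Then (\ref{top}) gives
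\begin{equation}\label{homog}
\psi_E(e\tens x')=(\id\tens\id\tens\omega)(\id\tens\chi^m_E)(y\tens e)\ .
\end{equation}
In every $F^{(k)}$ the map $\chi$ preserves the summands, so (\ref{homog}) puts $\psi_{F^{(k)}}(p_1\tens x')$ in $X\tens F_0$. Applying (\ref{detect}) to $x'$ now shows that $x'$ has order $0$. Thus
\[
\psi_E(e\tens x')=\sum x'_j\tens ea'_j
\]
for fixed $x_j'\in X$ and $a_j'\in A$. This expression does not involve $\sigma_E$, whereas (\ref{homog}) is homogeneous of degree $m$ in $\sigma_E$. Comparing $\sigma_P$ with $2\sigma_P$ gives $\sum x_j'\tens p_1a_j'=0$. So $\sum x'_j\tens a'_j=0$ in $X\tc A$, and $x'=\psi_A(1\tens x')=\sum x_j'a_j'=0$. This is a contradiction.

Therefore every $x$ has order $0$. Write $\kappa=\sum x_i\tens1\tens a_i$ with the $a_i$ linearly independent. Then (\ref{top}) says that $x_i\in X_0$, and taking $E=A$ gives $x=\sum x_ia_i$. So $X_0\tc A\to X$ is onto. It is injective because $\psi_P(p_1\tens\sum y_ia_i)=\sum y_i\tens p_1a_i$ for $y_i\in X_0$. It is a bimodule map because $ay=\psi_A(a\tens y)=ya$ for $y\in X_0$.\epf

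\begin{theorem}\label{invertible}
If the calculus has rank at least two, then every object of $\Z(\E^\times)$ is trivial, and $\Z(\E^\times)$ is equivalent to the category of vector spaces.
\end{theorem}
\pf First consider $(X,\psi)$ as above. By Lemma~\ref{flip}, $X=X_0\tc A$ and $\psi_E$ is the identity of $X_0\tc E$. So $\theta_X$ is a bimodule endomorphism of $X_0\tc W$, and we must show that it is the identity. Let $\mu:W\to W$ be a matrix entry of $\theta_X-\id$ in a basis of $X_0$. Then $\mu(1)=0$, and since $\psi_E$ is a morphism,
\begin{equation}\label{last}
(\id\tens\mu)\,\theta_E=\theta_E\,(\mu\tens\id)\qquad\mbox{for all }E\in\E^\times\ .
\end{equation}
Take $E=F^{(1)}$, and apply (\ref{last}) to $w\tens p_1$. The $F_1\tens W$ component is $0$ on the left and $\overline{\mu(w)}\tens p_1\tens1$ on the right. So $\mu(W)\subset A$, and $\mu$ comes from a bimodule map $\bar\mu:\X\to A$. Now (\ref{last}) reads $(\id\tens\bar\mu)\chi_E=\bar\mu\tens\id$. Comparing $\sigma_P$ with $2\sigma_P$ gives $\bar\mu=0$. Thus $(X,\psi)$ is a direct sum of copies of the unit. Morphisms commuting with the crossings preserve the spaces $X_0$, so they are just linear maps between those spaces.

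It remains to reverse the crossings. If $(E,\nabla,\sigma)\in\E^\times$, then $\nabla'=\sigma^{-1}\nabla$ satisfies
\[
\nabla'(ea)=(\nabla'e)a+e\tens\extd a\ ,\qquad\nabla'(ae)=a\nabla'e+\sigma^{-1}(\extd a\tens e)\ ,
\]
and $\nabla'_{E\tens F}=\id\tens\nabla'_F+(\id\tens\sigma_F^{-1})(\nabla'_E\tens\id)$. So $(E,\nabla',\sigma^{-1})$ is a bimodule connection over $A^{\rm op}$. This identifies $\E^\times$ with the corresponding category for $A^{\rm op}$, with the order of the tensor product reversed. Under this identification a crossing $\varphi$ satisfying (\ref{hex}) becomes a crossing $\psi$ satisfying (\ref{ophex}). Definition~\ref{rank} is symmetric between left and right, so the first part of the proof applies to $A^{\rm op}$.\epf

The crossing of a trivial object does not depend on $\nabla_E$, whereas $\vartheta_E$ does, as one sees by comparing $F^{(1)}$ with the direct sum $F_0\oplus F_1$. So in rank at least two, no choice of connection on $\T$ makes $(\T,\vartheta)$ an object of $\Z(\E^\times)$.

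\begin{remark}\label{rankone}\rm
Some hypothesis on the rank is necessary. For $A=\Omega=\C$ and $\extd=0$, the category $\E^\times$ is the module category of the Hopf algebra $H=\C\langle x,g^{\pm1}\rangle$, with $\Delta g=g\tens g$ and $\Delta x=x\tens1+g\tens x$. With the adjoint action, $H$ is a central object \cite[Example 8.1]{BB}, and it is not trivial since $gxg^{-1}\ne x$. Thus $\Z(\E^\times)$ distinguishes rank one from higher rank, while by Theorem~\ref{main} the centre $\Z(\E)$ does not.
\end{remark}

\end{document}
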